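\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Large Deviations of SLE$_\kappa(\rho)$ for Every Real $\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the large deviations, as $\kappa\to0+$, of chordal and radial SLE$_\kappa(\rho)$ with a boundary force point, for every $\rho\in\R$. The range known before was $\rho>-2$. In the Hausdorff topology a large deviation principle always holds, and the rate function is the lower semicontinuous envelope of the $\rho$-Loewner energy. The principle also holds in the uniform topology on curves, except for radial SLE$_\kappa(-2)$, which satisfies no large deviation principle there. We find when the rate function on curves equals the energy, and give a formula for it when it does not. Finally, we allow several force points whose partial sums of weights exceed $-2$, in the topology of capacity-parametrized curves.
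\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
A simple curve $\gamma$ growing from $0$ into the upper half-plane $\H$ is recorded by a single real function of time. In the capacity parametrization, the normalized conformal maps $g_t:\H\setminus\gamma[0,t]\to\H$ solve $\partial_tg_t=2/(g_t-W_t)$, and the driving function $W$ determines $\gamma$. Schramm's SLE$_\kappa$ \cite{S00} is driven by $\sqrt\kappa B$, where $B$ is a standard Brownian motion. In SLE$_\kappa(\rho)$ \cite{LSW03}, a force point $z_0$ of weight $\rho$ contributes a drift:
\[
dW_t=\Re\frac{\rho}{W_t-g_t(z_0)}\,dt+\sqrt\kappa\,dB_t .
\]
There is a parallel radial process, whose reference point is interior to the domain.

Wang \cite{W19} discovered that the large deviations of SLE$_\kappa$, as $\kappa\to0+$, are governed by the Loewner energy $\frac12\int\dot W_t^2dt$; see also \cite{FS17}. Peltola and Wang \cite{PW24} proved a large deviation principle (LDP) in the Hausdorff topology, and Guskov \cite{G23} one for locally uniform convergence. Abuzaid and Peltola \cite{AP25} obtained uniform convergence of the whole capacity-parametrized curve, in the chordal and radial settings.

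Krusell \cite[Theorem 1]{K24} introduced the $\rho$-Loewner energy and proved that it is the rate function of chordal and radial SLE$_\kappa(\rho)$ in the Hausdorff topology, for one boundary force point and $\rho>-2$. Chen, Huang and Wu \cite[Proposition 3.2]{CHW26} treat any number of nonnegative weights in the chordal setting, in the topology of \cite{AP25}. Multiradial SLE is covered in \cite{CHW26,AHP26}. In each of these results the curve reaches its reference point without ever swallowing a force point.

Here we remove the restriction on $\rho$. It is described in \cite{K24} as technical, but several things change beyond it. The energy can fail to be the rate function, the curve can fail to have a deterministic limit, and the existence of an LDP can depend on the topology.

\subsection{Main results}
\paragraph{The energy and its envelope.}
Fix a starting point $a\in\partial\D$, a reference point $b\in\overline\D\setminus\{a\}$ and a force point $c\in\partial\D\setminus\{a,b\}$. The setting is chordal if $b\in\partial\D$ and radial if $b\in\D$. As in \cite{K24}, a Loewner chain is run until the first time $\tau\le\infty$ at which its driving function collides with the force point. A simple curve run for its entire lifetime $[0,\tau)$ is \emph{fully grown}.

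Let $\mathcal C$ be the space of continuous curves $[0,1]\to\overline\D$ modulo reparametrization, with the uniform metric. Let $\mathcal K$ be the space of nonempty compact subsets of $\overline\D$, with the Hausdorff metric $d^h$. We write $[\gamma]\in\mathcal K$ for the trace of $\gamma\in\mathcal C$. For small $\kappa$, SLE$_\kappa(\rho)$ has a limit at time $\tau$ (see Section \ref{sec:conv}), so it is a random element $\gamma^\kappa$ of $\mathcal C$. If $\rho\le-4$ it ends at $c$ (Lemma \ref{lem:survive}).

\begin{definition}\label{def:energy}
Suppose that $\gamma\in\mathcal C$ is a fully grown curve together with its endpoint, and, if $\rho\le-4$, that this endpoint is $c$. Let $\xi$ be the driving function of $\gamma$ minus the integrated SLE$_\kappa(\rho)$ drift. The $\rho$-Loewner energy of $\gamma$ is $I_\rho(\gamma)=\frac12\int_0^\tau\dot\xi_t^2dt$ if $\xi$ is locally absolutely continuous. For all other $\gamma\in\mathcal C$ we put $I_\rho(\gamma)=\infty$. The envelopes of $I_\rho$ on $\mathcal C$ and $\mathcal K$ are
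\[
J_\rho(\gamma)=\lim_{r\to0+}\inf\{I_\rho(\eta):\dist(\eta,\gamma)<r\},\qquad
J^h_\rho(K)=\lim_{r\to0+}\inf\{I_\rho(\eta):d^h([\eta],K)<r\}.
\]
\end{definition}

\paragraph{Large deviation principle.}
Our main result is proved in Sections \ref{sec:ldp} and \ref{sec:spiral}.

\begin{theorem}[LDP]\label{thm:main}
Let $\rho\in\R$, in either setting, and let $\kappa\to0+$.
\begin{enumerate}[label=(\roman*)]
\item The traces $[\gamma^\kappa]$ satisfy the LDP in $\mathcal K$ with good rate function $J_\rho^h$.
\item Unless the setting is radial and $\rho=-2$, the curves $\gamma^\kappa$ satisfy the LDP in $\mathcal C$ with good rate function $J_\rho$.
\item Radial SLE$_\kappa(-2)$ does not satisfy the LDP in $\mathcal C$ with any rate function.
\end{enumerate}
\end{theorem}

\begin{remark}
At bounded cost, radial SLE$_\kappa(-2)$ can spiral so tightly that it fills an open set in the limit. The energy of such spirals is measured in Section \ref{sec:spiral} by $16$ times the Loewner--Kufarev energy. That functional arose as the rate function of SLE$_\kappa$ for $\kappa\to\infty$ \cite{APW20}, and the same factor appears in the energy duality of \cite{VW24}.
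\end{remark}

\paragraph{The rate function and its minimizers.}

\begin{theorem}[Energy versus envelope]\label{thm:rate}
In the chordal setting, $J_\rho=I_\rho$ if and only if $\rho\notin\{-2,-4\}$. In the radial setting with $\rho\ne-2$, $J_\rho=I_\rho$ if and only if $\rho>-4$.
\end{theorem}

Formula \eqref{eq:formula} gives $J_\rho$ in all cases of Theorem \ref{thm:main}(ii). It is still a Dirichlet energy, but the evolution may go on past the collision. One consequence is that the minimizer need not be unique.

\begin{corollary}[Two minimizers]\label{cor:two}
Let $(a,b,c)=(1,0,-1)$ and $\rho\le-4$, and identify $(\D;1,0,-1)$ with $(\H;0,i,\infty)$. Consider the ray from $0$ in $\overline\H$ at angle $\pi\frac{\rho+4}{\rho+2}$ to $\pm\R^+$. Let $\gamma^\pm$ be the segment $[0,i]$ followed by the image of this ray under $w\mapsto\sqrt{w^2-1}$. Then $\{J_\rho=0\}=\{\gamma^+,\gamma^-\}$, and the law of $\gamma^\kappa$ converges to $\frac12(\delta_{\gamma^+}+\delta_{\gamma^-})$. The two curves differ unless $\rho=-6$.
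\end{corollary}

\paragraph{Several force points.}
The energy is defined in the same way when the drift comes from several force points.

\begin{theorem}[Several force points]\label{thm:multi}
In either setting, fix finitely many distinct force points in $\partial\D\setminus\{a,b\}$, with weights $\underline\rho^\kappa\to\underline\rho$ as $\kappa\to0+$. Assume that every boundary arc that starts at $a$ and avoids $b$ has total $\underline\rho$-weight greater than $-2$. Then SLE$_\kappa(\underline\rho^\kappa)$, parametrized by capacity, satisfies the LDP in $C([0,\infty],\overline\D)$ with the supremum metric. The rate function is the $\underline\rho$-Loewner energy, and it is good.
\end{theorem}

We do not treat several force points when one of these arcs has weight at most $-2$.

\paragraph{Method.}
All the estimates on curves come from one distortion bound, which remains valid up to a collision. It uses the harmonic conjugate of the martingale that couples SLE to the free field \cite{D09,MS16}; deterministic versions of this coupling appear in \cite{VW20} and \cite[Section 5.1]{K24}. Controlling the forward flow on a grid is an idea we take from Yuan \cite{Y21}. The passage from derivative bounds to the trace goes back to \cite{RS05}.

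\section{Preliminaries}
\subsection{The Loewner equation with force points}
We send the reference point to infinity. In the chordal setting we work in $\H$. In the radial setting we normalize to $(\D;1,0)$ and lift to $\H$ by $z\mapsto e^{iz}$. Put
\[
\psi(z)=z,\quad\|z\|=|z|\quad\text{(chordal)},\qquad \psi(z)=2\sin(z/2),\quad\|z\|=\Im z\quad\text{(radial)},
\]
and $H=2\psi'/\psi$. Given force points $z^j$, weights $\rho_j$ and a continuous \emph{control} $\xi:[0,\infty)\to\R$ with $\xi_0=0$, the system
\begin{equation}\label{eq:system}
\partial_tg_t(z)=H(g_t(z)-W_t),\qquad z^j_t=g_t(z^j),\qquad W_t=\xi_t+\sum_j\frac{\rho_j}2\int_0^tH(W_r-z_r^j)\,dr
\end{equation}
has a unique \emph{solution} up to the collision time $\tau$. An interior force point $z_0$ of weight $\lambda$ enters as the pair $z_0,\bar z_0$, each of weight $\lambda/2$. SLE corresponds to $\xi=\sqrt\kappa B$. We write $E(\xi)=\frac12\int_0^\infty\dot\xi_t^2dt$, and extend the control of a finite-energy curve as a constant after $\tau$.

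The solution is generated on $[0,\tau)$ by a simple curve $\gamma$ if $E(\xi)<\infty$ (see \cite{FS17,W19} and \cite[Section 3]{K24}). The same holds almost surely for SLE with $\kappa\le4$, by \cite{RS05} and absolute continuity. We write $f_t=g_t^{-1}:\H\to\Omega_t$ and $\delta_t(z)=\dist(z,\partial\Omega_t)\le\Im z$. In the radial setting $\Omega_t$ is the complement of all $2\pi$-translates of $\gamma[0,t]$. Convergence of curves is always measured in $\overline\D$.

Let $d$ be the hyperbolic distance in $\H$, of curvature $-1$. Koebe's theorems give
\begin{equation}\label{eq:koebe}
\delta_t(f_t(w))\asymp|f_t'(w)|\Im w,\qquad \big|\log|f_t'(w)/f_t'(w')|\big|\le3d(w,w').
\end{equation}
With $R_t=\max_{[0,t]}\|\gamma\|$ we have (see \cite[Chapter 3]{L05})
\begin{equation}\label{eq:size}
2t\le R_t^2,\quad|g_t(z)-z|\le3R_t\quad\text{(chordal)},\qquad t\le R_t\le t+\log4\quad\text{(radial)}.
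\end{equation}
Finally, $f_t(w)=\phi(t)$, where $\phi$ solves the backward equation
\begin{equation}\label{eq:back}
\phi(r)=w-\int_0^rH(\phi(r')-W_{t-r'})\,dr'.
\end{equation}
Here $\Im\phi$ increases, $|H(w)|\le2(1+1/\Im w)$, and $H$ is Lipschitz on each half-plane $\{\Im w\ge y\}$, $y>0$.

\subsection{Three regimes}\label{sec:regimes}
Exchanging the roles of $b$ and $c$ turns SLE$_\kappa(\rho)$ into SLE$_\kappa(\kappa-6-\rho)$ \cite{SW05}. It turns the $\rho$-Loewner energy into the $(-6-\rho)$-Loewner energy \cite[Section 3]{K24}, and it preserves fully grown curves. It is therefore enough to study three regimes.
\begin{itemize}
\item[(T)] Boundary force points as in Theorem \ref{thm:multi}. This includes $\rho>-2$.
\item[(C)] The chordal equation with one force point $z_0=x_0+iy_0\in\overline\H\setminus\{0\}$ of weight $\lambda>-4$. We put $\mu=\lambda+2$. For chordal $\rho\in(-4,-2]$ we take $\lambda=\rho$ and $y_0=0$. For chordal $\rho\le-4$ (where $y_0=0$) and radial $\rho<-2$ (where $y_0>0$) we exchange $b$ and $c$. Then $\lambda=-6-\rho$, and the SLE has weight $\lambda+\kappa$.
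\item[(R)] The radial equation with one force point $x_0\in(0,2\pi)$ of weight $-2$.
\end{itemize}
In (T) and (C), all estimates are uniform for weights in a small neighborhood of the limiting weights. In a sequence of solutions, the weights always tend to the limiting ones.

In (C) and (R), write $Z=z_t-W_t=X+iY$ and $z_t=U+iY$. We use the \emph{clock}
\[
s=\int_0^t\frac{dr}{|\psi(Z_r)|},\qquad\text{with total value }S\in(0,\infty].
\]
Dots denote derivatives in $t$, and primes on these processes denote derivatives in $s$. Then
\begin{align}
t'&=|Z|,& z'&=2\bar Z/|Z|,& X&=x_0+\tfrac\mu2(U-x_0)-\xi_t&&\text{in (C)},\label{eq:clockC}\\
t'&=\psi(X),& z'&=2\cos(X/2),& X&=x_0-\xi_t&&\text{in (R)}.\label{eq:clockR}
\end{align}
We call $s\mapsto(t,z,W)(s\wedge S)$ the \emph{clock path}.

If $X$ is a Brownian motion of variance $\kappa$ started from $x>0$, then in the time $\int dt/X$ it is $\kappa/4$ times a squared Bessel process of dimension $0$. By \cite[Chapter XI]{RY99}, its hitting time $\tau_0$ of zero satisfies
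\begin{equation}\label{eq:feller}
\P\Big[\int_0^{\tau_0}\frac{dt}{X_t}\le s\Big]=e^{-2x/(\kappa s)}.
\end{equation}
In particular, in (R) the SLE has $S<\infty$ almost surely.

\subsection{Large deviation principles}
Random variables $\zeta^\kappa$ satisfy the LDP with a lower semicontinuous rate function $J$ if
\[
\liminf_{\kappa\to0+}\kappa\log\P[\zeta^\kappa\in O]\ge-\inf_OJ,\qquad\limsup_{\kappa\to0+}\kappa\log\P[\zeta^\kappa\in F]\le-\inf_FJ
\]
for all open $O$ and closed $F$. The rate function is good if its sublevel sets are compact. We use Schilder's theorem: $\sqrt\kappa B$ satisfies the LDP for locally uniform convergence on $[0,\infty)$, with good rate function $E$. For this and the contraction principle, see \cite{DZ10}. A function and its envelope have the same infimum over every open set.

\section{Regular solutions}
\subsection{The distortion estimate}
Fix $\vare\in(0,1/3)$ so small that the arc weights in (T) exceed $-2+6\vare$, and that $\lambda>-4+6\vare$ in (C). Define
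\[
P_t(w)=|\psi(w-W_t)|\prod_j|\psi(w-z_t^j)|^{\rho_j/2},\qquad Q_t(w)=\frac{P_0(f_t(w))\,|f_t'(w)|}{P_t(w)},
\]
and $N_t(z)=\log(2+\|z\|+1/\delta_t(z))$. The singularity of $Q_t$ at an interior force point is removable.

\begin{definition}
Let $A\ge2$. A solution generated by a simple curve is \emph{$A$-regular} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item $|\log(Q_t(w')/Q_t(w))|\le A+\vare d(w,w')+\vare N_t(f_t(w))$ for all $t<\tau$ and $w,w'\in\H$.
\item In (C): if $|X|\ge AY$ at some time, then $|X|>Y$ at all later times before $\tau$.
\item $|\xi_t-\xi_r|\le A(1+t)^{2/3}(t-r)^{1/3}$ for all $0\le r\le t$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regular}
There are $\kappa_0,C>0$ such that, for every $M$, some $A$ has the following two properties. For $\kappa\le\kappa_0$, the SLE is $A$-regular with probability at least $1-Ce^{-M/\kappa}$. Every solution with $E(\xi)\le M$ is $A$-regular.
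\end{proposition}

\begin{proof}
The best constant in (G3) is an almost surely finite seminorm of Brownian motion, so it has Gaussian tails by Fernique's theorem. For finite energy, use Cauchy--Schwarz.

Condition (G2) is empty if $y_0=0$. Otherwise $q=X/Y$ satisfies
\begin{equation}\label{eq:q}
dq=(\mu+2)\,q\,\frac{dt}{|Z|^2}-\frac{d\xi}Y,\qquad\mu+2>0.
\end{equation}
For SLE, $d\langle q\rangle=\kappa(1+q^2)|Z|^{-2}dt$. So $|q|^{-p}$, with $p=(\mu+2)/\kappa-1$, is a supermartingale while $|q|\ge1$, and (G2) fails with probability at most $A^{-p}$. For finite energy, \eqref{eq:q} gives $\partial_t\log|q|\ge-\dot\xi^2/(2\mu+4)$ while $|q|\ge1$, which suffices.

We turn to (G1). Let $\chi=0$ in the chordal setting and $\chi=1$ in the radial setting. Then $H'+H^2/2=-\chi/2$ and $H(u-v)(H(u)-H(v))=-H(u)H(v)-\chi$. For $w_t=g_t(z)$ and $w_t'=g_t(z')$, the second identity gives
\begin{equation}\label{eq:pair}
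\partial_t\log\psi(w_t-w_t')=-\tfrac12H(w_t-W_t)H(w_t'-W_t)-\tfrac\chi2.
\end{equation}
This also applies to force points and to conjugate points. In It\^o's formula for $\log(|g_t'(z)|P_t(w_t))$, these terms cancel the drift of $W$, and we get
\[
d\log\big(|g_t'(z)|P_t(w_t)\big)=-\tfrac12\Re H(w_t-W_t)\,d\xi_t+\tfrac\kappa4\,d\log|g_t'(z)|+c_0\,dt,
\]
with $c_0$ independent of $z$. Put $\Delta_t=H(w_t-W_t)-H(w_t'-W_t)$. Then
\begin{equation}\label{eq:mart}
\log\frac{Q_t(w_t)}{Q_t(w_t')}=L_t-\frac\kappa4\log\Big|\frac{g_t'(z)}{g_t'(z')}\Big|,\qquad L_t=\frac12\int_0^t\Re\Delta_r\,d\xi_r.
\end{equation}

Let $d_t=d(w_t,w_t')$. Let $d_t^*$ be $d_t$ in the chordal setting, and the hyperbolic distance in $\D$ between $e^{iw_t}$ and $e^{iw_t'}$ in the radial setting. In both cases $d_t^*\le d_t$ and
\[
\cosh^2(d_t^*/2)=\frac{|\psi(w_t-\bar w_t')|^2}{|\psi(w_t-\bar w_t)\,\psi(w_t'-\bar w_t')|}.
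\]
By \eqref{eq:pair}, the logarithm of this expression has derivative $|\Delta_t|^2/2$. Hence
\[
\int_0^t|\Delta_r|^2dr\le2d_t.
\]
If $E(\xi)\le M$, then \eqref{eq:mart} holds with $\kappa=0$, and $|L_t|\le\sqrt{Md_t}$. This gives (G1).

For SLE we have $\langle L\rangle_t\le\kappa d_t/2$. The exponential martingale inequality yields
\[
\P[\,|L_t|\ge u+\theta d_t\text{ for some }t\,]\le2e^{-4\theta u/\kappa},\qquad u,\theta>0.
\]
Apply this with $u=u_0+\theta n$ to the $O(2^{8n})$ pairs of points of $\Lambda_n=2^{-n}\Z^2\cap\H\cap B(0,2^n)$, for every $n\ge1$. By \eqref{eq:koebe}, the last term of \eqref{eq:mart} is at most $\kappa d_t$. So for $\kappa\le\kappa_0(\theta)$, outside an event of probability $Ce^{-4\theta u_0/\kappa}$,
\begin{equation}\label{eq:grid}
\Big|\log\frac{Q_t(g_t(z))}{Q_t(g_t(z'))}\Big|\le u_0+\theta n+2\theta d_t\qquad\text{for all }n,\ t<\tau,\ z,z'\in\Lambda_n\cap\Omega_t.
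\end{equation}

To leave the grid, we use the deterministic bound
\[
|\nabla(\log Q_t\circ g_t)(z)|\le C(1+\Im z)/\delta_t(z).
\]
It follows factor by factor from \eqref{eq:koebe}, the bound on $H$, and $\Im g_t(z)\le\Im z$. The one exception is the contribution $g_t'(z)/(g_t(z)-g_t(z_0))-1/(z-z_0)$ of an interior force point. This is $O(1/\delta_t(z))$ by Koebe's theorem if $|z-z_0|\ge\delta_t(z)/2$, and otherwise by the maximum principle in $z_0$.

Now let $z=f_t(w)$ and $z'=f_t(w')$ be arbitrary. In the radial setting we may assume $|\Re z|\le\pi$. By \eqref{eq:koebe}, $\delta_t(z')\ge c\delta_t(z)e^{-4d(w,w')}$ and $|z'-z|\le C\delta_t(z)e^{4d(w,w')}$. Thus, for some $n\le C(N_t(z)+d(w,w'))$, the grid $\Lambda_n$ has a point within $\delta_t(z)/(4+4\Im z)$ of $z$, and likewise for $z'$. Moving to these points changes $\log Q_t$ and $d$ by $O(1)$. Now \eqref{eq:grid} gives (G1), once $\theta$ is a small multiple of $\vare$ and $u_0=M/(4\theta)$.
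\end{proof}

\subsection{Tip and return estimates}
In the rest of this section all solutions are $A$-regular, and constants may depend on $A$. The \emph{flat length} of a path is $\int P_0(z)|dz|$. For large $\|z\|$ we have $P_0\ge c/|z|$ in the chordal setting and $P_0\ge c$ in the radial setting. So $\|z\|$ stays bounded along paths of bounded flat length that meet a given set $\{\|z\|\le r\}$. On such a set, $P_0$ is bounded below outside any neighborhood of the marked points. Hence small flat length forces small diameter there.

\begin{lemma}\label{lem:ray}
Let $t<\tau$, $x\in\R$, $h>0$ and $z=f_t(x+ih)$. Assume:
\begin{itemize}
\item in (T), that no force point (or $2\pi$-translate of one, in the radial setting) lies between $x$ and $W_t$;
\item in (R), that $x=W_t$;
\item in (C), that $|x-z_t|\ge\min(h,|x-W_t|)$, and that $d(x+ih,z_t)\ge1$ if $y_0>0$.
\end{itemize}
Then, for $0<r\le h$, the flat length of $f_t((x,x+ir])$ is at most
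\[
C(r/h)^\vare P_0(z)\,\delta_t(z)\,e^{\vare N_t(z)}\le C'(r/h)^\vare P_0(z)(1+\|z\|)^{1+\vare}.
\]
\end{lemma}

\begin{proof}
The flat length is $\int_0^rQ_tP_t(x+iy)\,dy$. By (G1) and \eqref{eq:koebe}, it suffices to show
\begin{equation}\label{eq:tame}
\int_0^r(h/y)^\vare P_t(x+iy)\,dy\le C(r/h)^\vare\,hP_t(x+ih).
\end{equation}
This holds whenever
\begin{equation}\label{eq:power}
P_t(x+iy)\le C(y/h)^{-1+3\vare}P_t(x+ih),\qquad0<y\le h.
\end{equation}
In (R), $P_t(W_t+iy)^2=\sinh^2(y/2)/(\sinh^2(y/2)+\sin^2(X/2))$ increases in $y$, so \eqref{eq:power} holds.

In (T), give $W_t$ the weight $2$. For real $p$ we have $|\psi(x+iy-p)|\asymp\max(y,|x-p|)$; in the radial setting this holds for $y\le\pi$, with distances taken modulo $2\pi$. So $P_t(x+iy)$ is comparable to a continuous piecewise power of $y$. Its exponent is half the total weight within distance $y$ of $x$. The force points within that distance form at most two runs, beginning at the neighbors of $W_t$, and two runs are needed only if $W_t$ is itself included. The exponent is therefore at least $-1+3\vare$. For radial $y\ge\pi$ we have $P_t\asymp\exp((2+\sum\rho_j)y/4)$, which increases. This proves \eqref{eq:power}.

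In (C), put $\ell=|x-z_t|$, $m(y)=\max(y,\ell)$ and $\tilde P(y)=\max(y,|x-W_t|)\,m(y)^{\lambda/2}$. By the assumption on $\ell$, the exponents of $\tilde P$ on $(0,h)$ belong to $\{0,1,1+\lambda/2\}$. So $\tilde P$ satisfies \eqref{eq:power}. Since $|x+iy-\bar z_t|\asymp m(y)$ and $|y-\ell|\le|x+iy-z_t|\le2m(y)$,
\[
P_t(x+iy)\le C\tilde P(y)\big(|y-\ell|/m(y)\big)^{\min(\lambda,0)/4}.
\]
The last factor is bounded off $[\ell/2,2\ell]$. It has bounded mean on that interval, because $\lambda>-4$. Finally, $P_t(x+ih)\asymp\tilde P(h)$ by the hyperbolic separation. This gives \eqref{eq:tame}.
\end{proof}

\begin{proposition}[Tip estimate]\label{prop:tip}
For every $T$ there is a bounded function $\omega_T$ on $(0,1]$, with $\omega_T(0+)=0$, such that
\[
|\gamma(t)-f_t(W_t+iy)|\le\omega_T(y)
\]
whenever $t<\tau$, $t\le T$ and, in the chordal setting, $|W_t|\le T$. In (R) we also have
\begin{equation}\label{eq:height}
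\Im f_t(W_t+iy)\ge t-C(1+t)^\vare,\qquad 0\le y\le1,\ t<\tau.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:ray} with $x=W_t$ and $h=3+3y_0$, where $y_0=0$ outside (C). By \eqref{eq:back}, $\Im z\ge h$ and $\|z\|\le C(T)$, so $P_0(z)\le C(T)$. This gives the first claim. In (R), Koebe's theorem in $\D$ gives $\Im z=t+O(1)$. Then $\delta_t(z)\le C$ by \eqref{eq:size}, and $P_0(z)\le C$. The flat length of the ray is thus at most $C(1+t)^\vare$, and \eqref{eq:height} follows.
\end{proof}

The next estimate is proved in Appendix \ref{app:return}.

\begin{proposition}[Return estimate]\label{prop:return}
For every $r$ there is an $R$ such that $R_t\ge R$ implies $\|\gamma(t)\|>r$, for all $t<\tau$.
\end{proposition}

\subsection{Convergence of curves}\label{sec:conv}
By \eqref{eq:clockC}, \eqref{eq:clockR}, (G3) and Gr\"onwall's lemma, the clock paths of $A$-regular solutions are locally bounded and equicontinuous. If $S<\infty$, the path extends to $S$ and $\psi(Z(S))=0$. In particular $S$ is bounded below.

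In (C), let $s^*$ be the first clock time at which $|X|\ge AY$, or $S$ if there is none. Before $s^*$ we have
\begin{equation}\label{eq:Ydecay}
Y'\le-2/(1+A).
\end{equation}
After $s^*$, by (G2), $X$ keeps its sign and $|U'|\ge\sqrt2$. Hence $|U(s)-x_0|\ge s-C$, and $R_{t(s)}\ge(s-C)/3$ by \eqref{eq:size}. Together with Proposition \ref{prop:return}, this shows:
\begin{equation}\label{eq:tail}
\text{$\|\gamma\|\to\infty$ as $t\to\infty$, and in (C) also as $s\to\infty$, uniformly over $A$-regular solutions.}
\end{equation}

If $S<\infty$, then $s\mapsto f_{t(s)}(W(s)+iy)$ extends continuously to $S$ by \eqref{eq:back}. By Proposition \ref{prop:tip}, so does $\gamma$. Thus the curve has an endpoint, except possibly when $\tau<\infty$ in (T), or $\tau<\infty=S$ in (R). The first case is ruled out, for SLE and for finite energy, by Lemma \ref{lem:nocollision} below. In the second case $|W|\to\infty$, while $\gamma(t)-W_t$ is bounded by Proposition \ref{prop:tip} and \eqref{eq:back}. The curve in $\D$ then winds infinitely often at a positive distance from $0$, and has no endpoint. This case has probability zero and does not contribute to $I_\rho$, so we discard it. For $\kappa\le\kappa_0$, the SLE is almost surely $A$-regular for some $A$, so $\gamma^\kappa\in\mathcal C$.

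\begin{lemma}\label{lem:conv}
Let $\gamma_n$ be the curves of a sequence of $A$-regular solutions.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\xi^n\to\xi$ with $E(\xi)<\infty$, and let $\gamma$ be the curve of $\xi$. Then $\gamma_n\to\gamma$ locally uniformly on $[0,\tau)$. If $\tau=\infty$, the convergence is uniform on $[0,\infty]$.
\item In (C) or (R), suppose that $S_n\to S$ and that the clock paths converge locally uniformly. In (R), suppose also that $S<\infty$. Then $\gamma_n$ converges in $\mathcal C$ to
\[
\gamma(s)=\lim_{y\to0+}f_{t(s)}(W(s)+iy),
\]
where $f$ is computed from the limiting path by \eqref{eq:back}. We say that this path \emph{generates} $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $W^n\to W$ locally uniformly on $[0,\tau)$, since the equations are locally Lipschitz. In (b), write \eqref{eq:back} in the clock, with $dt=|\psi(Z)|ds$. In both cases Gr\"onwall's lemma shows that $f^n(W^n+iy)$ converges locally uniformly in time, for each $y>0$. Proposition \ref{prop:tip} lets us send $y\to0$, and \eqref{eq:tail} controls the tails.
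\end{proof}

\section{A large deviation principle for the curves}\label{sec:ldp}
In the next lemma, $I$ is the energy and $J$ its envelope, in $\mathcal C$ or in $C([0,\infty],\overline\D)$. A \emph{regular sequence} is a sequence of solutions that are $A$-regular for a common $A$, and that are either all curves with $I<\infty$, or all SLE samples with $\kappa_n\to0$. Null sets of samples are ignored.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[label=(\alph*)]
\item Suppose that every regular sequence with $\xi^n\to\xi$ and $E(\xi)<\infty$ has a subsequence whose curves converge to some $\gamma$ with $J(\gamma)\le E(\xi)$. Then $J$ is good, and the upper bound of the LDP holds with $J$.
\item Let $I(\gamma)<\infty$, and let $\xi$ be the control of $\gamma$. Suppose that $\gamma_n\to\gamma$ for every regular sequence with $\xi^n\to\xi$. Then
\begin{equation}\label{eq:lower}
\liminf_{\kappa\to0+}\kappa\log\P[\gamma^\kappa\in O]\ge-I(\gamma)\qquad\text{for every open }O\ni\gamma.
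\end{equation}
\end{enumerate}
If \eqref{eq:lower} holds whenever $I(\gamma)<\infty$, then the lower bound of the LDP holds with $J$.
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:regular} and the compactness of $\{E\le m\}$, the set $\{I\le m\}$ is relatively compact. So $J$ is good. Let $F$ be closed, let $m<\inf_FJ$, and take $A$ corresponding to $M=m$. There is a neighborhood $\mathcal U$ of $\{E\le m\}$ such that, for small $\kappa$, no $A$-regular sample with control in $\mathcal U$ has its curve in $F$. Indeed, otherwise the hypothesis produces $\gamma\in F$ with $J(\gamma)\le m$. Thus
\[
\P[\gamma^\kappa\in F]\le Ce^{-m/\kappa}+\P[\sqrt\kappa B\notin\mathcal U],
\]
and Schilder's theorem finishes the proof.

(b) Take $A$ corresponding to $M=I(\gamma)+1$. For some neighborhood $\mathcal U$ of $\xi$ and all small $\kappa$, every $A$-regular sample with control in $\mathcal U$ has its curve in $O$. Hence $\P[\gamma^\kappa\in O]\ge\P[\sqrt\kappa B\in\mathcal U]-Ce^{-M/\kappa}$, and we use Schilder's theorem again. The last assertion follows from $\inf_OJ=\inf_OI$.
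\end{proof}

\subsection{Several force points}
\begin{lemma}\label{lem:nocollision}
In (T), $\tau=\infty$ if $E(\xi)<\infty$. The same holds almost surely for SLE with $\kappa$ small.
\end{lemma}

\begin{proof}
Let $X_1<\dots<X_m$ be the distances from $W_t$ to the force points on its right, within one period in the radial setting. Let $\tilde X$ be the distance to the nearest force point on its left, or $\infty$ if there is none. The Loewner equation shows that $X_1+\tilde X$ is nondecreasing. So $\tilde X$ is bounded below while $X_1$ is small. At such times, with $1/X_{m+1}=0$, the drift of $X_1$ is
\[
\frac2{X_1}+\sum_j\frac{\rho_j}{X_j}+O(1)=\sum_j(2+\rho_1+\dots+\rho_j)\Big(\frac1{X_j}-\frac1{X_{j+1}}\Big)+O(1)\ge\frac{\vare}{X_1}.
\]
For finite energy this gives $\partial_t\log X_1\ge-\dot\xi^2/(4\vare)$ while $X_1$ is small. For SLE with $\kappa\le2\vare$, compare with a Bessel process of dimension at least $2$. In both cases $X_1$ does not reach $0$. The same argument applies to $\tilde X$.
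\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
By Lemmas \ref{lem:nocollision} and \ref{lem:conv}(a), if a regular sequence has $\xi^n\to\xi$ with $E(\xi)<\infty$, then its curves converge uniformly to the curve of $\xi$. Since $E$ is good, the energy is lower semicontinuous. Both parts of Lemma \ref{lem:transfer} now apply.
\end{proof}

By contraction, this proves Theorem \ref{thm:main}(ii) for $\rho>-2$, with $J_\rho=I_\rho$.

\subsection{Continuation past a collision}
In this subsection we work in (C), as it arises from Section \ref{sec:regimes}.

\begin{lemma}\label{lem:survive}
If $\rho\le-4$, then the SLE has $S=\infty$ almost surely. In particular it ends at $c$.
\end{lemma}

\begin{proof}
The SLE has parameter $\mu_\kappa=\mu+\kappa\ge\kappa$. If $y_0=0$, then $|X|/\sqrt\kappa$ is a Bessel process of dimension at least $3$. Let $y_0>0$ and put $v=\int dt/|Z|^2=\frac12\log(y_0/Y)$. On the event $S<\infty$ we have $Z\to0$ and $v\to\infty$. By \eqref{eq:q}, in the time $v$ the process $\operatorname{arsinh}q$ has variance $\kappa$ and drift $(\mu_\kappa+2-\kappa/2)\tanh(\cdot)$. Hence $|q|\to\infty$. Then $\log|X|$ has eventually bounded variance rate, and drift tending to $\mu_\kappa-\kappa/2>0$. This contradicts $Z\to0$.
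\end{proof}

\begin{definition}\label{def:cont}
Let $E(\xi)<\infty$, and suppose that the solution has total clock time $S_1<\infty$. A \emph{continuation} is a continuous extension of its clock path up to some $S\in(S_1,\infty]$, with the following properties. There is a sign $\sigma\in\{\pm1\}$ with
\begin{equation}\label{eq:sign}
\limsup_{s\uparrow S_1}\sigma X(s)/|Z(s)|\ge0,
\end{equation}
and between $S_1$ and $S$,
\begin{equation}\label{eq:cont}
z(s)=z(S_1)+2\sigma(s-S_1),\qquad X(s)=\mu\sigma(s-S_1)-\xi_{t(s)}+\xi_\tau,\qquad t'=\sigma X\ge0.
\end{equation}
A finite-energy solution or a continuation is \emph{admissible} if $S=\infty$, or if $Z(S)=0$ and $\rho>-4$.
\end{definition}

The admissible solutions are exactly the curves with $I_\rho<\infty$. If $\mu=0$, a continuation may have $X=0$ on an interval. Then $t$ stands still while $W$ moves, and the tip slides along the boundary of its domain.

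\begin{lemma}\label{lem:limits}
Consider a regular sequence with $\xi^n\to\xi$ and $E(\xi)<\infty$. Along a subsequence, $S_n\to S$ and the clock paths converge to an admissible path. This path is the solution with control $\xi$, or a continuation of it. If $\mu<0$, there are no continuations.
\end{lemma}

\begin{proof}
Extract a subsequence along which $S_n$ and the clock paths converge. If $S<\infty$, then $Z(S)=0$, and $\rho>-4$ by Lemma \ref{lem:survive} and Definition \ref{def:energy}. Up to the first zero $S_1\le S$ of $Z$, the limit solves \eqref{eq:clockC}, so it is the solution with control $\xi$.

Suppose that $S>S_1$. Then $Y_n(S_1)\to0$, so $\limsup s_n^*\le S_1$ by \eqref{eq:Ydecay}. Along a further subsequence, $X_n$ has a fixed sign $\sigma$ after $s_n^*$. Moreover
\[
\int_{S_1}^{S_n}\Big(1-\frac{|X_n|}{|Z_n|}\Big)ds\le\int_{S_1}^{S_n}\frac{Y_n}{|Z_n|}\,ds\le\frac{Y_n(S_1)}2\to0.
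\]
Passing to the limit in \eqref{eq:clockC} gives \eqref{eq:cont}.

Condition \eqref{eq:sign} is clear if $y_0=0$. Let $y_0>0$, and suppose that $\sigma X\le-\eta|Z|$ on an interval ending at $S_1$, with $\eta>0$. There \eqref{eq:q} gives
\[
\partial_t\log|q|\ge\frac{\mu+2}{2|Z|^2}-C\dot\xi^2.
\]
Since $Y\to0$, we have $\int dt/|Z|^2=\infty$, and so $|q|\to\infty$. Hence $\sigma X<-AY$ at some clock time before $S_1$. The same then holds for the $n$th path with $n$ large, contrary to the choice of $\sigma$.

Finally, suppose that $\mu<0$ and that a continuation exists. Put $u=s-S_1$, $\theta=t(s)-\tau$ and $k=(\int_\tau^{\tau+\theta}\dot\xi^2)^{1/2}$. By \eqref{eq:cont}, $|X|\le k\sqrt\theta$ on $[S_1,s]$ and $|\mu|u\le k\sqrt\theta$. The first bound gives $\theta\le uk\sqrt\theta$. Therefore $|\mu|u\le k^2u$, which is false for small $u>0$.
\end{proof}

\begin{lemma}\label{lem:recover}
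Every admissible continuation with control $\xi$ is a limit, in the sense of Lemma \ref{lem:conv}(b), of admissible solutions with $\limsup E(\xi^k)\le E(\xi)$.
\end{lemma}

\begin{proof}
Here $\mu\ge0$, and by reflection we may take $\sigma=1$. We may specify a solution by prescribing $X$, solving for $Y$, $U$ and $t$, and reading off the control from \eqref{eq:clockC}.

\emph{Step 1.} By \eqref{eq:sign}, there are $s_k\uparrow S_1$ and $\eta_k\downarrow0$ with $X/|Z|\ge-\eta_k$ at $s_k$. Follow the given solution until $s_k$, and put $\bar Y=Y(s_k)$. If $X(s_k)\le0$, then $|X(s_k)|\le2\eta_k\bar Y$. In that case, move $X$ linearly to $\eta_k\bar Y$ during capacity time $\bar Y^2/8$. Meanwhile $Y^2\ge\bar Y^2/2$, so the control has speed $O(\eta_k/\bar Y)$. This costs energy $O(\eta_k^2)$ and clock time $O(\bar Y)$.

\emph{Step 2.} Now $X>0$. Keep the control constant until $Y/|Z|\le\bar Y^{1/2}$. As $Y'=-2Y/|Z|$, this takes clock time at most $\bar Y^{1/2}/2$, during which $0\le X'\le\mu$. We reach a state $x_k+iy_k$ with $x_k>0$, $x_k\to0$ and $y_k/x_k\to0$.

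\emph{Step 3.} Shift the clock by $o(1)$ so that it reads $S_1$, and prescribe $X_k=X+x_k$ up to $S$. Since $X'=\mu-\dot\xi_{t(s)}X$, the energy of this part is
\[
\frac12\int_{S_1}^S\Big(\dot\xi_{t(s)}X-\mu\Big(1-\frac{X_k}{|Z_k|}\Big)\Big)^2\frac{ds}{|Z_k|}.
\]
We have $|Z_k|\ge\max(X,x_k)$. Therefore
\[
\int\frac{\dot\xi_{t(s)}^2X^2}{|Z_k|}\,ds\le\int_\tau^\infty\dot\xi_t^2dt,\qquad
\int\Big(1-\frac{X_k}{|Z_k|}\Big)^2\frac{ds}{|Z_k|}\le\frac{y_k}{x_k^2}\int\frac{Y_k}{|Z_k|}\,ds\le\frac{y_k^2}{2x_k^2}.
\]
This proves the energy bound. The clock paths converge because $Y_k/X_k\le y_k/x_k\to0$.

If $S=\infty$ we are done. Otherwise $\rho>-4$ and $\mu\ge0$, so $\mu=y_0=0$ and $X_k(S)=x_k$. We append $X_k(S+u)=(\sqrt{x_k}-u)^2$ for $0\le u\le\sqrt{x_k}$, at cost $2\sqrt{x_k}$.
\end{proof}

By Proposition \ref{prop:regular} and Lemma \ref{lem:conv}(b), every admissible path generates a curve. Lemmas \ref{lem:limits} and \ref{lem:recover} then give the two inequalities in the formula
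\begin{equation}\label{eq:formula}
J_\rho(\gamma)=\min\{E(\xi):\gamma\text{ is generated by an admissible path with control }\xi\},
\end{equation}
where $\min\varnothing=\infty$.

\subsection{Proof of the LDP}
For $\rho=-2$, closeness of the controls does not force the SLE to stop where a given curve stops. We treat this separately.

\begin{lemma}\label{lem:kill}
For $\rho=-2$, in either setting, \eqref{eq:lower} holds for every finite-energy curve $\gamma$ with $S<\infty$.
\end{lemma}

\begin{proof}
By reflection, assume that $X>0$ and $X\to0$ at $\tau$. Take $t_0<\tau$ and put $x=X_{t_0}$. Choose $\eta\in(0,x)$ so small that any control within $\eta$ of $\xi$ on $[0,t_0]$ has a solution that survives until $t_0$, with $X_{t_0}$ and $s(t_0)$ changed by less than $x$. Let $\mathcal E$ be the event that $\sqrt\kappa B$ is such a control, and that after $t_0$ the Brownian motion $X^\kappa=x_0-\sqrt\kappa B$ hits zero with $\int_{t_0}dt/X^\kappa\le\sqrt x$. By Schilder's theorem, the Markov property and \eqref{eq:feller},
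\[
\liminf\kappa\log\P[\mathcal E]\ge-I_\rho(\gamma)-4\sqrt x.
\]

Take $A$ corresponding to $M=I_\rho(\gamma)+1$. If $x$ is small, (G3) prevents an $A$-regular sample in $\mathcal E$ from reaching $X^\kappa=1$ between $t_0$ and its zero. Its total clock time is then at most $s(t_0)+x+2\sqrt x$. Consider any sequence of such samples with $t_0\uparrow\tau$. Their total clock times tend to $S$, and by equicontinuity their clock paths tend to that of $\gamma$. By Lemma \ref{lem:conv}(b), their curves tend to $\gamma$. So, for $t_0$ close to $\tau$, every $A$-regular sample in $\mathcal E$ has its curve in $O$. Letting $t_0\uparrow\tau$ gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii), and of (i) outside (R)]
Only (C) remains. The hypothesis of Lemma \ref{lem:transfer}(a) holds by Lemma \ref{lem:limits}, Lemma \ref{lem:conv}(b) and \eqref{eq:formula}.

Let $I_\rho(\gamma)<\infty$. If $S=\infty$ or $\mu<0$, its solution has no continuation. The limit in Lemma \ref{lem:limits} is then unique, and Lemma \ref{lem:transfer}(b) applies. Otherwise $S<\infty$ and $\mu\ge0$, which forces $\rho=-2$, and Lemma \ref{lem:kill} applies. This proves (ii).

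The contraction principle now gives an LDP in $\mathcal K$. Its good rate function has the same infimum over each open set as $J_\rho^h$, so the two agree.
\end{proof}

\subsection{The rate function and its minimizers}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
The case $\rho>-2$ was settled above. In (C), there are no continuations if $\mu<0$, by Lemma \ref{lem:limits}. There are none if $\mu>0=y_0$ either, by Lemma \ref{lem:nocollision}. So \eqref{eq:formula} gives $J_\rho=I_\rho$ for $-4<\rho<-2$ in both settings, and for chordal $\rho<-4$.

In the other cases there is a finite-energy solution with $S_1<\infty$. If $\mu=y_0=0$, take $X_t=x_0(1-t)^{2/3}$. If $\mu\ge0$ and $y_0>0$, move $X$ to $0$ during capacity time $y_0^2/8$ and keep it there. With $\xi$ constant after $\tau$, \eqref{eq:cont} defines a continuation with $S=\infty$. Its curve has $J_\rho<\infty$. This curve is unbounded in $\H$ and has a bounded, fully grown initial arc. It is therefore not itself fully grown, and $I_\rho=\infty$.
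\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Here $z_0=i$ and $\mu=-4-\rho\ge0$. The solution with $\xi=0$ has $X=0$ and traces $[0,i]$, so $f_\tau(w)=\sqrt{w^2-1}$. Both signs satisfy \eqref{eq:sign}. Each gives exactly one admissible continuation, namely
\[
W=\sigma(2-\mu)u,\qquad t=\tau+\mu u^2/2,\qquad u=s-S_1\ge0.
\]
For $\mu>0$, this square-root driving function generates the ray at angle $\pi\mu/(\mu+2)$ to $\sigma\R^+$; see \cite[Section 5.2]{K24}. For $\mu=0$ the curve is $f_\tau(2\sigma u)$. By \eqref{eq:formula}, the zeros of $J_\rho$ are $\gamma^\pm$. The LDP shows that the laws concentrate on these two curves, and reflection symmetry gives them equal weights. The angle is $\pi/2$ exactly when $\rho=-6$.
\end{proof}

\section{Radial SLE$_\kappa(-2)$}\label{sec:spiral}
Throughout this section we are in (R). The bound \eqref{eq:lower} holds for every curve with $I_{-2}<\infty$. For $\tau=\infty$ this follows from Lemmas \ref{lem:conv}(a) and \ref{lem:transfer}(b), and otherwise from Lemma \ref{lem:kill}. This gives the lower bound in $\mathcal K$. Since $\mathcal K$ is compact, $J^h_{-2}$ is good. It remains to prove the upper bound and Theorem \ref{thm:main}(iii).

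\subsection{Limits of spirals}
Let $\T=\R/2\pi\Z$, and let $V_t\in\T$ be the position of the force point. The \emph{data} of a solution are $(X,\tau,\nu,\Gamma)$. Here $X$ is stopped at $\tau$, the measure $\nu$ is $\mathbf 1_{t<\tau}\,dt\,\delta_{V_t}(dv)$, and $\Gamma$ is the closure of the graph of $V$ in the one-point compactification of $[0,\infty)\times\T$. We use locally uniform convergence for $X$, the topology of $[0,\infty]$ for $\tau$, vague convergence for $\nu$, and Hausdorff convergence for $\Gamma$.

By (G3), the closure $\mathcal O_A$ of the data of $A$-regular solutions is compact. Each of its elements has $\nu=\mathbf 1_{t<\tau}\,dt\,\nu_t(dv)$ with probability measures $\nu_t$, and has $\psi(X_\tau)=0$ if $\tau<\infty$.

\begin{lemma}\label{lem:trace}
If the data of a sequence of $A$-regular solutions converge, then the traces converge in $\mathcal K$. The limit depends only on the limiting data.
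\end{lemma}

\begin{proof}
Since $W=V-X$, equation \eqref{eq:back} can be written as an integral against $\nu$, and so makes sense for limiting data. Its solutions are equicontinuous, and unique by Gr\"onwall's lemma. Hence $f_t^n(w)$ converges locally uniformly in $(t,w)$, to a limit determined by the limiting data. For $0<y\le1$, put $\Phi_y^n(t,v)=\exp(if_t^n(v-X_t^n+iy))$ and $\Phi^n_y(\infty)=0$. Using \eqref{eq:height} for large $t$, we see that $\Phi_y^n(\Gamma^n)$ converges to the corresponding set $\Phi_y(\Gamma)$. By Proposition \ref{prop:tip}, the distance from $\Phi_y^n(\Gamma^n)$ to $[\gamma_n]$ tends to $0$ with $y$, uniformly in $n$.
\end{proof}

For a probability measure $m$ on $\T$, let
\[
\Fi(m)=\sup_{e\in C^\infty(\T)}\int(2e'-e^2)\,dm
\]
be its Fisher information. It is convex and rotation invariant, and it equals $\int(m')^2/m$ for a smooth positive density. For data in $\mathcal O_A$, put $\mathcal Z=\{t\le\tau:\psi(X_t)=0\}$ and
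\[
\mathcal B=\frac12\int_0^\tau\dot X_t^2\,dt+2\int_{\mathcal Z}\Fi(\nu_t)\,dt,
\]
with $\mathcal B=\infty$ if $X$ is not locally absolutely continuous. In this notation the Loewner--Kufarev energy is $\frac18\int\Fi(\nu_t)\,dt$.

\begin{lemma}\label{lem:dual}
For every closed $F\subset\mathcal O_A$,
\[
\limsup_{\kappa\to0+}\kappa\log\P[\text{the data of the SLE lie in }F]\le-\inf_F\mathcal B.
\]
\end{lemma}

\begin{proof}
For $k\in C_c^\infty((0,\infty))$ and $\varphi\in C_c^\infty((0,\infty)\times\T)$, put $u=k(t)+\varphi(t,v)\psi'(X_t)$ and
\[
\mathcal L(k,\varphi)=-\int\dot kX\,dt-\int\big(\psi(X)\,\partial_t\varphi+2\psi'(X)\,\partial_v\varphi\big)\,d\nu.
\]
For SLE, apply It\^o's formula to $\varphi(t,V_t)\psi(X_t)$, which vanishes at times $0$ and $\tau$. Since $\psi(X)\dot V=2\psi'(X)$, we get $\mathcal L=\int_0^\tau u(t,V_t)\,dX_t+O(\kappa)$, with a deterministic error bound. So $\Psi_{k,\varphi}=\mathcal L-\frac12\int u^2d\nu$ satisfies $\mathbb E\exp(\Psi_{k,\varphi}/\kappa)\le C$.

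Each $\Psi_{k,\varphi}$ is continuous on $\mathcal O_A$. Covering $F$ by finitely many sets $\{\Psi_{k,\varphi}>m\}$ and using Chebyshev's inequality proves the lemma with $\sup_{k,\varphi}\Psi_{k,\varphi}$ in place of $\mathcal B$.

Suppose that this supremum is at most $m$ for some data. We show that $\mathcal B\le m$. By the Riesz representation theorem there is $\beta\in L^2(\nu)$ with $\frac12\int\beta^2d\nu\le m$ and $\mathcal L=\int\beta u\,d\nu$. Taking $\varphi=0$ gives $\dot X_t=\int\beta\,d\nu_t$. So $\dot X_t^2\le\int\beta^2d\nu_t$, and $\dot X=0$ almost everywhere on $\mathcal Z$.

Now take $k=0$, and let $\varphi$ be a product of a function of $t$ and $e(v)$. We find that $\psi(X_t)\int e\,d\nu_t$ has weak derivative $\psi'(X_t)\int(2e'+\beta e)\,d\nu_t$. The function vanishes on $\mathcal Z$, so its derivative vanishes almost everywhere there. Also $\psi'(X)=\pm1$ on $\mathcal Z$. Using a countable dense set of functions $e$, we obtain for almost every $t\in\mathcal Z$
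\[
\Fi(\nu_t)=\sup_e\int(-\beta e-e^2)\,d\nu_t\le\frac14\int\beta^2d\nu_t.
\]
Hence $\mathcal B\le\frac12\int\beta^2d\nu\le m$.
\end{proof}

\begin{lemma}\label{lem:spiralrecover}
Every element of $\mathcal O_A$ with $\mathcal B<\infty$ is the limit of the data of curves $\eta_k\in\mathcal C$ with $\limsup I_{-2}(\eta_k)\le\mathcal B$.
\end{lemma}

\begin{proof}
Take $A$-regular solutions whose data converge to $(X,\tau,\nu,\Gamma)$. Pass to a subsequence along which the clock time spent in $[p,q]\cap[0,\tau_n]$ converges in $[0,\infty]$, for all rational $p<q$. Let $\Sigma$ be the closed set of times $t$ for which this limit is infinite whenever $p<t<q$. Then $\Sigma\subset\mathcal Z$, and $\mathcal Z\setminus\Sigma$ is null by Fatou's lemma. Near a time in $\Sigma$, the point $V^n$ moves monotonically through more and more turns. Thus $\Sigma\times\T\subset\Gamma$.

Let $T=\tau$ if $\tau<\infty$, and let $T$ be large otherwise. For small $h>0$, let $I_1,\dots,I_l$ be the convex hulls of the nonempty sets $\Sigma\cap[0,T]\cap[jh,(j+1)h]$, $j\in\Z$. As $\Sigma$ is closed, $\sum|I_j\setminus\Sigma|\to0$ when $h\to0$. The rest of $[0,T]$ consists of finitely many gaps. We trim each gap by a small $\eta>0$ at those ends that lie in $\Sigma$. With a further small parameter $\theta>0$, we build a solution from three kinds of pieces.

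\emph{Gaps.} On a trimmed gap, the $n$th solution spends bounded clock time. (If the gap ends at $\tau<\infty$, we follow that solution up to $\tau_n$.) Along a subsequence these pieces converge, in the clock, to a path with $t'=\psi(X)$, $V'=2\cos(X/2)$ and $X(s)=X_{t(s)}$. Replace $X(s)$ by its truncation $\tilde X$ to $[\theta,2\pi-\theta]$, and recompute $t$ and $V$. They converge uniformly as $\theta\to0$. Since $\psi(\tilde X)\ge\psi(X)$, the energy $\frac12\int(\tilde X')^2/\psi(\tilde X)\,ds$ is at most $\frac12\int\dot X^2dt$ over the gap.

\emph{Spirals.} On $I_j$, the function $X$ stays close to $0$ or to $2\pi$; by symmetry, say to $0$. If $|I_j|>0$, average over $t\in I_j$ the measure that equals $\nu_t$ for $t\in\Sigma$ and is uniform otherwise. Convolve with the heat kernel on $\T$ at time $h$, and call the resulting density $m_j$. By convexity,
\[
|I_j|\Fi(m_j)\le\int_{I_j\cap\Sigma}\Fi(\nu_t)\,dt.
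\]
For capacity time $|I_j|$, prescribe $X=\theta m_j(V)$. As $\theta\to0$, we have $\dot V\sim2/(\theta m_j(V))$ and $\dot X=2m_j'(V)/m_j(V)+o(1)$. So the occupation measure tends to $dt\,m_j(v)dv$, the graph becomes dense in $I_j\times\T$, and the energy tends to $2|I_j|\Fi(m_j)$.

\emph{Connectors.} Consecutive pieces are joined at times in $\Sigma$. The two values of $X$ at a junction are within some $r$ of the same endpoint, say $0$, where $r\to0$ as $\theta,\eta\to0$. Interpolating $\sqrt X$ linearly during clock time $u$ costs energy $O(r/u)$ and capacity time $O(ru)$. It advances $V$ by $(2+o(1))u$. Some $u\in[4,8]$ therefore produces the required value of $V$ modulo $2\pi$, after at least one full turn. There are at most $2l+1$ junctions.

If $\tau=\infty$, we finish by keeping $X$ constant. If $\tau\in\Sigma$, we finish with a connector that ends at $0$ or $2\pi$. If $\tau<\infty$ and $\tau\notin\Sigma$, we use the same interpolation with $r=\theta$ and $u=\sqrt\theta$.

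Let $\theta\to0$, then $\eta\to0$, then $h\to0$, and finally $T\to\infty$ if $\tau=\infty$. The connectors use vanishing energy and capacity time, so the total energy is at most $\mathcal B+o(1)$. The data are reproduced on the trimmed gaps. On $I_j$, the old and new angular marginals of $\nu$ differ only by the convolution and by mass $|I_j\setminus\Sigma|$. Within distance $h+\eta$ of $\Sigma$, both versions of $X$ are close to the same endpoint, and both graphs are $(O(h+\eta)+o(1))$-dense in the corresponding part of the cylinder. Hence the data converge.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for radial SLE$_\kappa(-2)$}
\begin{proof}[Proof of (i)]
Let $F\subset\mathcal K$ be closed, let $m<\inf_FJ^h_{-2}$, and take $A$ corresponding to $M=m$. Let $\tilde F\subset\mathcal O_A$ be the closure of the data of the $A$-regular solutions whose trace lies in $F$. By Lemma \ref{lem:trace}, each element of $\tilde F$ determines a limiting trace $K\in F$.

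Suppose that such an element has $\mathcal B\le m$. The curves of Lemma \ref{lem:spiralrecover} are $A'$-regular for a common $A'$, so their traces also converge to $K$. This gives $J^h_{-2}(K)\le m$, a contradiction. Hence $\mathcal B>m$ on $\tilde F$. Lemma \ref{lem:dual} and Proposition \ref{prop:regular} now give $\limsup\kappa\log\P[[\gamma^\kappa]\in F]\le-m$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that the LDP holds in $\mathcal C$ with a rate function $J$. Let $\mathcal N$ be the Borel set of curves that do not begin with a nontrivial simple arc of finite energy. Then $\gamma^\kappa\in\mathcal N$ almost surely. By Lemma \ref{lem:conv}(a), no $\gamma\in\mathcal N$ is the limit of a regular sequence whose controls converge to one of finite energy. The proof of Lemma \ref{lem:transfer}(a) then gives, for every $m$, a ball $O$ about $\gamma$ with $\limsup\kappa\log\P[\gamma^\kappa\in O]\le-m$. Hence $J=\infty$ on $\mathcal N$.

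Let $\eta_k$ be the curve for which $X$ moves linearly from $x_0$ to $1/k$ during $[0,1]$ and then stays constant. The energies of these curves are bounded by some $m$. During $[1,2]$, $W$ advances by $\cot(1/(2k))$. The lifted curve stays within a bounded distance of $W$, by Proposition \ref{prop:tip} and \eqref{eq:back}. So $\eta_k$ winds about the origin an unbounded number of times, at distance at least $e^{-2}/4$ from it. Therefore $(\eta_k)$ has no convergent subsequence in $\mathcal C$.

By \eqref{eq:lower} and inner regularity, there are $\kappa_k\to0$ and compact sets $F_k\subset\mathcal N$, within distance $1/k$ of $\eta_k$, with $\P[\gamma^{\kappa_k}\in F_k]\ge e^{-(m+1)/\kappa_k}$. The family $(F_k)$ is locally finite, so its union $F$ is closed. But $\inf_FJ=\infty$, which contradicts the upper bound.
\end{proof}

\appendix
\section{Return estimates}\label{app:return}
We prove Proposition \ref{prop:return}. In (R) it follows at once from \eqref{eq:height} and \eqref{eq:size}.

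In (T) and (C), enlarge $r$ so that $r\ge1$ and $r\ge10\|z^j\|$ for all $j$. Put $D=\{z\in\overline\H:\|z\|\le r\}$. It suffices to bound $\|p\|$ for every point $p$ on an excursion $e$ of $\gamma$ from $D$. Let $t<\tau$ be the time at which $e$ is completed. Together with an arc $\alpha\subset\{\|z\|=r\}$, the excursion bounds a Jordan domain $G\subset\H\setminus D$.

Suppose that $x\in\R$ corresponds under $f_t$ to a side of $\gamma[0,t]$ that is approached from within $G$. The path $y\mapsto f_t(x+iy)$ tends to infinity and avoids $e$, so it meets $\alpha$. Let $h$ be the first value of $y$ at which it does. If Lemma \ref{lem:ray} applies to $(x,h)$, this part of the path has flat length at most $C(r)$. Consequently
\begin{equation}\label{eq:R1}
\|f_t(x)\|\le R^*(r),
\end{equation}
for a constant $R^*(r)\ge r$. In (T) the lemma applies to every such $x$. Taking for $x$ the inner side of $p$ finishes the proof in that regime.

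In (C), the hyperbolic separation required by Lemma \ref{lem:ray} is automatic. Indeed, $\Omega_t\subset\H$, and in $\H$ the circle $\{|z|=r\}$ is at distance at least $\log10$ from $z_0$. Each point of $\gamma[0,t]\cap G$ has both of its sides in $G$, and they correspond to real points on opposite sides of $W_t$. One of the two satisfies $|x-W_t|\le|x-z_t|$. So \eqref{eq:R1} gives
\begin{equation}\label{eq:inner}
\alpha\cup(\gamma[0,t]\cap G)\subset\overline B(0,R^*(r)).
\end{equation}

Let $r_1=KR^*(r)$, where $K$ is a large absolute constant. Suppose that $p\in e$ and $|p|>r_1$. The inner side of the open arc $e$ corresponds to an open interval $\mathcal I\subset\R$; let $x\in\mathcal I$ correspond to $p$. Now let $h$ be the first height at which $z=f_t(x+ih)$ has modulus $r_1$. Then $z\in G$. We claim that $|x-z_t|\ge h$. Given the claim, Lemma \ref{lem:ray} applies to $(x,h)$ and yields $|p|\le R^*(r_1)$, which completes the proof.

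Suppose instead that $|x-z_t|<h$. Since $z\in G$ and $z_0\notin\overline G$, the segment from $x+ih$ to $z_t$ meets $g_t(\beta)$ for some component $\beta$ of $\alpha\setminus\gamma[0,t]$. The crosscut $g_t(\beta)$ has its endpoints in $\R\setminus\mathcal I$. So $g_t(\beta)\cup(\R\setminus\mathcal I)$ contains a connected set joining $\overline B(x,h)$ to infinity. A Brownian motion from $x+ih$, stopped on $\R$, hits such a set with probability at least an absolute constant $c>0$. Indeed, two independent such motions together separate $\overline B(x,h)\cap\overline\H$ from infinity with positive probability.

On the other hand, consider a Brownian motion from $z$, stopped on $\partial\Omega_t$. Unless it enters $\overline B(0,R^*(r))$, it remains in $G$ until it stops on the inner side of $e$, by \eqref{eq:inner}. It enters that disk before hitting $\R$ with probability $O(1/K)$. By conformal invariance $c\le O(1/K)$, which is false for large $K$. This proves the claim. \qed

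\end{document}
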